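\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\bone}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\renewcommand\qedsymbol{$\blacksquare$}

\begin{document}
\title[$\Delta$-systems and norming M-bases]{$\Delta$-systems, norming Markushevich bases,\\and continuous functions on ordinals}
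\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russo and Somaglia, extending a theorem of Alexandrov and Plichko, proved that a Banach space with a norming Markushevich basis contains no isomorphic copy of $C([0,\omega_1])$. We give a short proof of this result, which consists of one application of the $\Delta$-system lemma and the triangle inequality. It needs neither measures nor a closing-off argument. The same proof shows that $C([0,\omega_2])$ does not embed in a Plichko space, which answers a question stated by Kubi\'s.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a Banach space. A \emph{Markushevich basis}, or \emph{M-basis}, of $X$ is a biorthogonal system $\{e_\alpha;\p_\alpha\}_{\alpha\in\Gamma}\subseteq X\times X^*$ whose vectors span a dense subspace of $X$ and whose functionals separate the points of $X$. A subspace $Z$ of $X^*$ is \emph{$\lambda$-norming}, where $\lambda>0$, if
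\[
\lambda\|x\|\leq\sup\{|\langle\p,x\rangle|\colon \p\in Z,\ \|\p\|\leq1\}\qquad(x\in X),
\]
and it is \emph{norming} if this holds for some $\lambda>0$. The M-basis is called \emph{norming} when $\Span\{\p_\alpha\}_{\alpha\in\Gamma}$ is a norming subspace.

All separable Banach spaces have norming M-bases, but it is not well understood which non-separable ones do. For instance, a weakly compactly generated space may fail to have one \cite{Hajek}, and an Asplund space may have one without being weakly compactly generated \cite{HRST}; see \cite{HR} for a survey. A basic example of a space with no norming M-basis is $C([0,\omega_1])$, by a theorem of Alexandrov and Plichko \cite{AP}. Russo and Somaglia \cite[Theorem A]{RS} showed that the obstruction persists in every larger space.

\begin{mainth}[Russo--Somaglia]\label{mth: A}
If a Banach space has a norming M-basis, then none of its subspaces is isomorphic to $C([0,\omega_1])$.
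\end{mainth}

The purpose of this note is to give a simpler proof of Theorem \ref{mth: A}. The argument in \cite[Section 3]{RS}, which builds on \cite{AP} and \cite[Theorem 5.25]{HMVZ}, takes place in the dual space. The functionals $\p_\alpha$ are pulled back to measures on $[0,\omega_1)$, which are countably supported by Rudin's theorem. Two counting arguments show that only countably many of these measures have non-zero total mass and that only countably many charge a given point. An iterated closing-off then yields intervals that split the support of none of them. Finally, each functional is decomposed along these intervals and integrated against a `ziqqurat' function.

Our proof, given in Section \ref{sec: omega1}, keeps the ziqqurat and removes all the other steps, by working with the vectors $e_\alpha$ in place of the functionals. We approximate the images of the functions $\bone_{[0,\xi]}$ by finite rational combinations of the $e_\alpha$ and arrange that their supports form a $\Delta$-system. Given a functional in $\Span\{\p_\alpha\}_{\alpha\in\Gamma}$, we can then slide the steps of the ziqqurat to positions where the functional almost vanishes on it. Sliding changes the ziqqurat by a function of norm one, however tall it is, and this contradicts the norming property.

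Neither ingredient is new in itself. The ziqqurat is the function used in \cite{RS}, where it is traced back to Alexandrov and to its later appearances in \cite{AP, HMVZ, Kalenda}. Thinning out finitely supported approximations to a $\Delta$-system is a standard device. Our contribution is the sliding argument that joins the two.

In Section \ref{sec: C(K)} we include, for completeness, the deduction of the other main result of \cite{RS}. The topological arguments there are essentially those of \cite{RS}.

\begin{mainth}[Russo--Somaglia]\label{mth: B}
Suppose that a compact space $K$ maps continuously onto $[0,\omega_1]$. Then no Banach space with a norming M-basis contains a copy of $C(K)$. Such a map exists in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $K=[0,\eta]$ for an ordinal $\eta\geq\omega_1$;
\item $K$ is $0$-dimensional and has a P-point;
\item $K$ is a tree of height greater than $\omega_1$, with the coarse wedge topology.
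\end{enumerate}
\end{mainth}

A further advantage of the new proof is that it works equally well for larger cardinals. An M-basis is \emph{countably norming} if the functionals that vanish on all but countably many $e_\alpha$ form a norming subspace, and a space with such an M-basis is a \emph{Plichko space}. Kalenda \cite{Kalenda} proved that $C([0,\omega_2])$ is not Plichko. The corresponding question about embeddings is stated by Kubi\'s in \cite{Kubis} (Question 4 in the arXiv version).

\begin{problem}\label{pb: Kubis}
Does some Plichko space contain a copy of $C([0,\omega_2])$?
\end{problem}

We are not aware of an earlier solution. In Section \ref{sec: omega2} we show that the answer is negative.

\begin{mainth}\label{mth: C}
No subspace of a Plichko space is isomorphic to $C([0,\omega_2])$.
\end{mainth}

\section{Preliminaries}\label{sec: prelim}
Compact spaces are Hausdorff, and intervals of ordinals carry the order topology. If $\xi<\kappa$ are ordinals, then $[0,\xi]$ is clopen in $[0,\kappa]$, so that
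\[
u_\xi\coloneqq\bone_{[0,\xi]}\in C([0,\kappa]).
\]

Let $\{e_\alpha;\p_\alpha\}_{\alpha\in\Gamma}$ be an M-basis. The \emph{support} of a vector $v\in\Span\{e_\alpha\}_{\alpha\in\Gamma}$ is the finite set $\supp(v)\coloneqq\{\alpha\in\Gamma\colon\langle\p_\alpha,v\rangle\neq0\}$. We call such a vector \emph{rational} if all its coefficients lie in $\Q$ (in $\Q+i\Q$, if the scalars are complex). The rational vectors are dense in $X$, and only countably many of them are supported in a given finite set.

Our only tool is Shanin's $\Delta$-system lemma; see, \emph{e.g.}, \cite[\S III.2]{Kunen}. We recall its usual proof. Theorem \ref{mth: A} requires only the case $\kappa=\omega_1$.

\begin{lemma}\label{lem: Delta}
Let $\kappa$ be an uncountable regular cardinal and let $(F_\xi)_{\xi<\kappa}$ be finite sets, not necessarily distinct. Then there are a set $A\subseteq\kappa$ of cardinality $\kappa$ and a finite set $R$ such that $F_\xi\cap F_\eta=R$ for all distinct $\xi,\eta\in A$.
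\end{lemma}
\begin{proof}
We may assume that all the sets have the same size $n$, and we use induction on $n$, the case $n=0$ being trivial. If some point lies in $F_\xi$ for $\kappa$ many $\xi$, remove it from those sets, apply the inductive hypothesis to them, and add the point to $R$. Otherwise, by regularity, each set of cardinality less than $\kappa$ meets $F_\xi$ for fewer than $\kappa$ indices $\xi$. Hence a maximal set $A$ for which the sets $F_\xi$, $\xi\in A$, are pairwise disjoint has cardinality $\kappa$, and we take $R=\emptyset$.
\end{proof}

\section{Copies of \texorpdfstring{$C([0,\omega_1])$}{C([0,omega1])} and norming M-bases}\label{sec: omega1}
This section contains the whole proof of the main result.

\begin{proof}[Proof of Theorem \ref{mth: A}]
Let $\{e_\alpha;\p_\alpha\}_{\alpha\in\Gamma}$ be an M-basis of $X$ such that $Z\coloneqq\Span\{\p_\alpha\}_{\alpha\in\Gamma}$ is $\lambda$-norming. Suppose that $T\colon C([0,\omega_1])\to X$ is an isomorphic embedding, scaled so that $\|Tf\|\geq\|f\|$ for all $f$. Fix $N\in\N$ with $\lambda N>\|T\|+2$.

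For each $\xi<\omega_1$ choose a rational vector $v_\xi$ with
\begin{equation}\label{eq: approx}
\|Tu_\xi-v_\xi\|\leq 1/N.
\end{equation}
Lemma \ref{lem: Delta}, applied to the sets $\supp(v_\xi)$, gives an uncountable set $A\subseteq\omega_1$ and a finite set $R\subseteq\Gamma$. There are only countably many rational vectors supported in $R$. So, after passing to an uncountable subset of $A$, the vector $v\coloneqq\sum_{\alpha\in R}\langle\p_\alpha,v_\xi\rangle e_\alpha$ does not depend on $\xi\in A$. The vectors $v_\xi-v$, $\xi\in A$, then have pairwise disjoint supports. Hence, for every $\p\in Z$,
\begin{equation}\label{eq: root}\tag{$\dagger$}
\langle\p,v_\xi\rangle=\langle\p,v\rangle\quad\text{for all but finitely many }\xi\in A.
\end{equation}

As $A$ is uncountable, there are countable ordinals $a_1<\dots<a_{2N+1}$ such that each interval $(a_k,a_{k+1})$ contains infinitely many points of $A$. Put $\e_k\coloneqq-1$ for $1\leq k\leq N$ and $\e_k\coloneqq1$ for $N<k\leq2N$, and define the ziqqurat
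\begin{equation}\label{eq: z}
z\coloneqq\sum_{k=1}^{2N}\e_ku_{a_k}.
\end{equation}
Since $z(a_{N+1})=N$, we have $\lambda\|Tz\|\geq\lambda N>\|T\|+2$. Thus there is $\p\in Z$ with
\begin{equation}\label{eq: large}
\|\p\|\leq1\qquad\text{and}\qquad|\langle\p,Tz\rangle|>\|T\|+2.
\end{equation}

Now we slide the steps. For $k=1,\dots,2N$, use \eqref{eq: root} to pick $b_k\in A\cap(a_k,a_{k+1})$ with $\langle\p,v_{b_k}\rangle=\langle\p,v\rangle$, and let $z'\coloneqq\sum_{k=1}^{2N}\e_ku_{b_k}$. The intervals $(a_k,b_k]$ are pairwise disjoint, so
\begin{equation}\label{eq: slide}
\|z'-z\|=\Bigl\|\sum_{k=1}^{2N}\e_k\bone_{(a_k,b_k]}\Bigr\|=1.
\end{equation}
The signs $\e_k$ add up to zero, so $\sum_{k=1}^{2N}\e_k\langle\p,v_{b_k}\rangle=0$. By \eqref{eq: approx}, it follows that
\begin{equation}\label{eq: small}
|\langle\p,Tz'\rangle|=\Bigl|\sum_{k=1}^{2N}\e_k\langle\p,Tu_{b_k}-v_{b_k}\rangle\Bigr|\leq2.
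\end{equation}
Together, \eqref{eq: slide} and \eqref{eq: small} give $|\langle\p,Tz\rangle|\leq\|T\|+2$, which contradicts \eqref{eq: large}.
\end{proof}

\section{Applications to \texorpdfstring{$C(K)$}{C(K)} spaces: ordinals, P-points, and trees}\label{sec: C(K)}
In this section we derive Theorem \ref{mth: B}, by means of the chains of clopen sets used in \cite[Section 4]{RS}. We need two definitions. A \emph{P-point} is a non-isolated point whose family of neighbourhoods is closed under countable intersections. The \emph{coarse wedge topology} of a tree is generated by the sets $V_t\coloneqq\{s\colon s\geq t\}$ and their complements, where $t$ is minimal or lies on a successor level.

\begin{proof}[Proof of Theorem \ref{mth: B}]
If $q\colon K\to[0,\omega_1]$ is a continuous surjection, then composition with $q$ embeds $C([0,\omega_1])$ isometrically in $C(K)$. So the first assertion follows from Theorem \ref{mth: A}.

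To obtain such a map, it suffices to find a strictly increasing family $(C_\xi)_{\xi<\omega_1}$ of non-empty clopen subsets of $K$. Indeed, put $C_{\omega_1}\coloneqq K$ and $q(x)\coloneqq\min\{\xi\leq\omega_1\colon x\in C_\xi\}$. The sets $[0,\xi]$ and their complements form a subbase of $[0,\omega_1]$, and $q^{-1}([0,\xi])=C_\xi$, so $q$ is continuous. Its range is compact and contains $0$ and all countable successor ordinals, so $q$ is onto.

In case (i), take $C_\xi\coloneqq[0,\xi]$.

In case (ii), we choose clopen neighbourhoods $D_\xi$, $\xi<\omega_1$, of a P-point $p$ by recursion. At stage $\xi$, the set $W\coloneqq\bigcap_{\zeta<\xi}D_\zeta$ (with $W=K$ if $\xi=0$) is a neighbourhood of $p$, so it contains a point $x\neq p$. Choose a clopen set $D_\xi$ with $p\in D_\xi\subseteq W\setminus\{x\}$. The sets $C_\xi\coloneqq K\setminus D_\xi$ are as required.

In case (iii), fix a point on level $\omega_1$ and let $t_\xi$ be its predecessor on level $\xi<\omega_1$. The sets $C_\xi\coloneqq K\setminus V_{t_{\xi+1}}$ are clopen and increasing, and $t_\xi\in C_\xi\setminus\bigcup_{\zeta<\xi}C_\zeta$.
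\end{proof}

\section{Copies of \texorpdfstring{$C([0,\omega_2])$}{C([0,omega2])} and Plichko spaces}\label{sec: omega2}
In this section we solve Problem \ref{pb: Kubis}. The point $b_k$ in Section \ref{sec: omega1} exists because $A\cap(a_k,a_{k+1})$ has larger cardinality than the set of exceptions in \eqref{eq: root}. This comparison can be made at any cardinal. Given an M-basis $\{e_\alpha;\p_\alpha\}_{\alpha\in\Gamma}$ of $X$ and an infinite cardinal $\theta$, consider the subspace
\[
Z_\theta\coloneqq\bigl\{\p\in X^*\colon|\{\alpha\in\Gamma\colon\langle\p,e_\alpha\rangle\neq0\}|<\theta\bigr\}.
\]
Theorem \ref{mth: A} is the case $\theta=\omega$ of the next result, and Theorem \ref{mth: C} is the case $\theta=\omega_1$.

\begin{theorem}\label{th: general}
If $X$ has an M-basis for which $Z_\theta$ is norming, then $X$ contains no isomorphic copy of $C([0,\theta^+])$.
\end{theorem}
\begin{proof}
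Suppose that $Z_\theta$ is $\lambda$-norming and that $T\colon C([0,\theta^+])\to X$ is a bounded operator with $\|Tf\|\geq\|f\|$ for all $f$. Fix $N\in\N$ with $\lambda N>\|T\|+2$ and choose rational vectors $v_\xi$, $\xi<\theta^+$, satisfying \eqref{eq: approx}. The cardinal $\theta^+$ is regular and uncountable. So, as in Section \ref{sec: omega1}, Lemma \ref{lem: Delta} and the pigeonhole principle give a vector $v$ and a set $A\subseteq\theta^+$ of cardinality $\theta^+$ such that the vectors $v_\xi-v$, $\xi\in A$, have pairwise disjoint supports. If $\langle\p,v_\xi-v\rangle\neq0$, then $\langle\p,e_\alpha\rangle\neq0$ for some $\alpha\in\supp(v_\xi-v)$. Hence, for every $\p\in Z_\theta$,
\begin{equation}\label{eq: root theta}\tag{$\ddagger$}
|\{\xi\in A\colon\langle\p,v_\xi\rangle\neq\langle\p,v\rangle\}|<\theta.
\end{equation}

For $k=1,\dots,2N+1$, let $a_k$ be the element in position $\theta\cdot k$ (ordinal product) in the increasing enumeration of $A$. Each set $A\cap(a_k,a_{k+1})$ then has cardinality $\theta$. Define $z$ by \eqref{eq: z}. As $\|Tz\|\geq N$, some $\p\in Z_\theta$ satisfies \eqref{eq: large}. By \eqref{eq: root theta}, there are $b_k\in A\cap(a_k,a_{k+1})$ with $\langle\p,v_{b_k}\rangle=\langle\p,v\rangle$, for $k=1,\dots,2N$. The computations \eqref{eq: slide} and \eqref{eq: small} apply unchanged to $z'\coloneqq\sum_{k=1}^{2N}\e_ku_{b_k}$ and give the contradiction $|\langle\p,Tz\rangle|\leq\|T\|+2$.
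\end{proof}

\begin{remark}
One cannot replace $\theta^+$ by $\theta$ in Theorem \ref{th: general}. Indeed, $C([0,\omega])$ is separable, so it has a norming M-basis, while $C([0,\omega_1])$ is a Plichko space; see \cite[Sections 2 and 3]{HR}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AP} G.~Alexandrov and A.~Plichko, \emph{Connection between strong and norming Markushevich bases in non-separable Banach spaces}, Mathematika \textbf{53} (2006), 321--328.

\bibitem{Hajek} P.~H\'ajek, \emph{Hilbert generated Banach spaces need not have a norming Markushevich basis}, Adv. Math. \textbf{351} (2019), 702--717.

\bibitem{HMVZ} P.~H\'ajek, V.~Montesinos, J.~Vanderwerff, and V.~Zizler, \emph{Biorthogonal systems in Banach spaces}, CMS Books in Mathematics, Springer, New York, 2008.

\bibitem{HR} P.~H\'ajek and T.~Russo, \emph{Norming Markushevich bases: recent results and open problems}, arXiv:2402.18442.

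\bibitem{HRST} P.~H\'ajek, T.~Russo, J.~Somaglia, and S.~Todor\v{c}evi\'c, \emph{An Asplund space with norming Marku\v{s}evi\v{c} basis that is not weakly compactly generated}, Adv. Math. \textbf{392} (2021), 108041.

\bibitem{Kalenda} O.~F.~K.~Kalenda, \emph{M-bases in spaces of continuous functions on ordinals}, Colloq. Math. \textbf{92} (2002), 179--187.

\bibitem{Kubis} W.~Kubi\'s, \emph{Banach spaces with projectional skeletons}, J. Math. Anal. Appl. \textbf{350} (2009), 758--776; arXiv:0802.1109.

\bibitem{Kunen} K.~Kunen, \emph{Set theory}, Studies in Logic \textbf{34}, College Publications, London, 2011.

\bibitem{RS} T.~Russo and J.~Somaglia, \emph{Banach spaces of continuous functions without norming Markushevich bases}, arXiv:2305.11737.

\end{thebibliography}
\end{document}
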